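\documentclass[preprint,3p]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\alg}{\mathbf}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\equals}{\approx}
\newcommand{\assign}{\mathrel{:=}}
\newcommand{\bs}{\backslash}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\alg{End}}
\newcommand{\F}{\alg{F}}
\newcommand{\LM}{\ensuremath{({\cdot}{\wedge})}}
\newcommand{\RM}{\ensuremath{({\wedge}{\cdot})}}
\newcommand{\LD}{\ensuremath{({\backslash}{\vee})}}

\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{\newline}{\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}
\theoremstyle{named}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{plain}
\newtheorem{fact}[theorem]{Fact}
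\newtheorem{problem}{Problem}

\begin{document}

\begin{frontmatter}

\title{Lattice-ordered pregroups are distributive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lattice-ordered pregroups ($\ell$-pregroups) are the complemented $\ell$-bimonoids whose two monoidal structures coincide. We prove that the lattice reduct of every $\ell$-pregroup is distributive, which settles a long-standing open problem. More generally, a residuated lattice is left prelinear, and hence distributive, as soon as multiplication distributes over meets and left division distributes over joins. For involutive residuated lattices the first condition suffices. We then determine the positive subreducts of $\ell$-pregroups: they are precisely the distributive $\ell$-monoids. Together with known results on the distributive case, the main theorem implies that the variety of all $\ell$-pregroups is generated by the algebra of finite-to-one monotone maps on the integers, and we deduce that its equational theory is coNP-complete. Finally, we show that the free pregroup on three generators embeds into no $\ell$-pregroup, so that the lattice connectives are not conservative over Lambek's pregroup calculus.
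\end{abstract}

\end{frontmatter}

\section{Introduction}

Some ordered algebras are distributive as lattices even though their axioms make no mention of distributivity. The classical instance is that of lattice-ordered groups ($\ell$-groups). Given elements $x$ and $y$ of an $\ell$-group, the unit splits into two pieces:
\begin{align*}
  (1 \wedge y^{-1} x) \vee (1 \wedge x^{-1} y) & = 1.
\end{align*}
Multiplying an element $a \leq x \vee y$ by these pieces splits $a$ into a part below $x$ and a part below $y$, and this is exactly what distributivity requires. MV-algebras, among them Boolean algebras, are distributive for the same reason, the splitting in their case being
\begin{align*}
  (\neg y \oplus x) \vee (\neg x \oplus y) & = 1.
\end{align*}

Galatos \& P\v{r}enosil~\cite{GP} treat group inverses and Boolean negations as instances of one notion of complement. Their setting is that of \emph{$\ell$-bimonoids}, lattices carrying a multiplication and an addition, and the complemented $\ell$-bimonoids are the same thing as involutive residuated lattices. The group-like members of this class are those in which multiplication and addition coincide. They are known as \emph{lattice-ordered pregroups} or \emph{$\ell$-pregroups}. Explicitly, a \emph{pregroup} in the sense of Lambek~\cite{Lambek} is a partially ordered monoid where each $x$ has a left and a right complement:
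\begin{align*}
  x^{\ell} x \leq 1 \leq x x^{\ell} \qquad \text{and} \qquad x x^{r} \leq 1 \leq x^{r} x.
\end{align*}
An $\ell$-pregroup is a pregroup whose order is a lattice order, and an $\ell$-group is an $\ell$-pregroup with $x^{\ell} = x^{r}$. The standard example of an $\ell$-pregroup which is not a group is the algebra $\F(\Z)$ of finite-to-one monotone maps on the integers.

Involutive residuated lattices need not be distributive, even if they are commutative and idempotent~\cite[Section~4.4]{GP}. For $\ell$-pregroups, the following question has remained open:
\begin{center}
  Is the lattice reduct of every $\ell$-pregroup distributive?
\end{center}
Galatos \& Jipsen~\cite{GJ} proved in 2012 that the answer is positive for \emph{periodic} $\ell$-pregroups, where some iterate of $x \mapsto x^{\ell\ell}$ is the identity map. Galatos, Jipsen, Kinyon \& P\v{r}enosil~\cite{GJKP} later showed that every $\ell$-pregroup is semidistributive. To our knowledge this was the best result available in general (see the introduction to~\cite{GG2}). The structure theory of $\ell$-pregroups has therefore been developed with distributivity as a standing hypothesis. This applies to the representation by maps on a chain due to Galatos \& Hor\v{c}\'{\i}k~\cite{GH}, to the generation and decidability theorems of Galatos \& Gallardo~\cite{GG1}, and to the recent theorem of Galatos \& Santschi~\cite{GS} that proper subvarieties are periodic.

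Our main result is that \emph{every $\ell$-pregroup is distributive}, so that the hypothesis can be removed from all of these theorems. The proof does not need the two monoidal operations to coincide, and it does not even need complements. It shows that the above splitting of the unit is available in every residuated lattice which satisfies the three equations
\begin{align*}
  x (y \wedge z) & \equals x y \wedge x z, & (y \wedge z) x & \equals y x \wedge z x, & x \bs (y \vee z) & \equals (x \bs y) \vee (x \bs z).
\end{align*}
None of the three can be omitted. In particular, an involutive residuated lattice is distributive whenever its multiplication distributes over meets, and in the commutative case this single equation axiomatizes the subdirect products of chains. The interplay between such equations has been studied before, for instance by Blount \& Tsinakis~\cite{BT}, Fussner \& Jipsen~\cite{FJ}, and Colacito \& Tsinakis~\cite{CT}. The earlier derivations of the splitting that we know of assume in addition either some form of lattice distributivity or the equation $x \bs x \equals 1$, and an $\ell$-pregroup satisfies the latter only if it is an $\ell$-group.

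The argument is short and purely equational. Imitating the proof for $\ell$-groups produces two pieces $f$ and $g$ whose join $h$ behaves like a unit, but only with respect to certain elements built from $x \vee y$. The new step is to run the construction a second time, on $f$ and $g$ in place of $x$ and $y$. It returns $f$ and $g$ again. Thus $h$ behaves like a unit with respect to elements built from $h$ itself, and this forces $h = 1$.

Distributivity also makes it possible to solve for $\ell$-pregroups the general problem posed in~\cite{GP}, namely to describe the positive (complement-free) subreducts of a given class of involutive residuated structures:
\begin{center}
  Which lattice-ordered monoids embed into an $\ell$-pregroup?
\end{center}
The complemented envelopes of~\cite{GP} are commutative, and a commutative pregroup is a group, so they are of limited use here. Our second result is that the answer is as simple as it could be: the positive subreducts of $\ell$-pregroups are exactly the \emph{distributive $\ell$-monoids}. This may be compared with the theorem of Colacito, Galatos, Metcalfe \& Santschi~\cite{CGMS} that $\ell$-groups and distributive $\ell$-monoids satisfy the same inverse-free equations. For $\ell$-pregroups the agreement extends to all universal sentences.

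Instead of forgetting the complements, one may forget the lattice operations. Here the analogy with groups breaks down. Free groups are orderable and thus embed into $\ell$-groups, but our third result states that the free pregroup on three generators embeds into no $\ell$-pregroup. We exhibit an inequality without meets and joins which is valid in all $\ell$-pregroups, in particular in $\F(\Z)$, and which is not derivable in Lambek's calculus.

The paper is organized as follows. Section~\ref{sec: preliminaries} collects the definitions and known facts that we need. The main theorem is proved in Section~\ref{sec: distributivity}, where we also derive its consequences and give examples which delimit it. The positive subreducts of $\ell$-pregroups are described in Section~\ref{sec: positive} and their lattice-free subreducts in Section~\ref{sec: lattice-free}. Some remaining questions are stated in Section~\ref{sec: open problems}.

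\section{Bimonoids and pregroups}
\label{sec: preliminaries}

In this section we fix our terminology, which follows~\cite{GP}, and record which distributive laws come for free in the algebras under consideration. Nothing in it is new. Background on residuated lattices may be found in~\cite{GJKO}. Throughout, multiplication binds more tightly than the other binary operations.

\subsection{Residuated lattices and prelinearity}

\begin{definition}[Residuated lattices]
A \emph{residuated lattice} is an algebra $\langle A, \vee, \wedge, \cdot, 1, \bs, / \rangle$ consisting of a lattice, a monoid, and two division operations such that
\begin{align*}
  y \leq x \bs z \iff x y \leq z \iff x \leq z / y.
\end{align*}
It is \emph{distributive} if its lattice reduct is, and \emph{semilinear} if it is a subdirect product of chains.
\end{definition}

Multiplication in a residuated lattice distributes over all existing joins on both sides. We shall also use the following consequences of the definition without comment:
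\begin{align*}
  x (x \bs y) & \leq y, & 1 & \leq x \bs x, & x (x \bs x) & = x, & (x \bs x)(x \bs x) & = x \bs x, & (x \vee y) \bs z & = (x \bs z) \wedge (y \bs z).
\end{align*}
The next three equations, labelled as in~\cite{FJ}, hold in every semilinear residuated lattice but not in general:
\begin{align*}
  x (y \wedge z) & \equals x y \wedge x z, \tag*{\LM} \\
  (y \wedge z) x & \equals y x \wedge z x, \tag*{\RM} \\
  x \bs (y \vee z) & \equals (x \bs y) \vee (x \bs z). \tag*{\LD}
\end{align*}
We say that \emph{multiplication distributes over meets} if both \LM\ and \RM\ hold.

\begin{definition}[Prelinearity]
A residuated lattice is \emph{left prelinear} if it satisfies $(1 \wedge (y \bs x)) \vee (1 \wedge (x \bs y)) \equals 1$, and \emph{right prelinear} if it satisfies $(1 \wedge (x / y)) \vee (1 \wedge (y / x)) \equals 1$.
\end{definition}

For the following fact see~\cite[Proposition~6.10]{BT} and~\cite{Prenosil}. We include a proof so that our route to distributivity is self-contained.

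\begin{fact} \label{fact: prelinear}
Each left prelinear residuated lattice is distributive and satisfies \LM\ and \LD.
\end{fact}

\begin{proof}
Given $a$, $x$, $y$, let $f \assign 1 \wedge (y \bs x)$ and $g \assign 1 \wedge (x \bs y)$. Then $(x \vee y) f \leq x$ and $(x \vee y) g \leq y$, and $u = u f \vee u g$ for each $u$. For $u \assign a \wedge (x \vee y)$ we get $u f \leq a \wedge x$ and $u g \leq a \wedge y$. For $u \assign a x \wedge a y$ we get $u f \leq a y f \leq a (x \wedge y)$ and $u g \leq a x g \leq a (x \wedge y)$. For $u \assign a \bs (x \vee y)$ we get $a u f \leq x$ and $a u g \leq y$, that is, $u f \leq a \bs x$ and $u g \leq a \bs y$. This proves the non-trivial inequality in each of the three laws.
\end{proof}

\subsection{Complemented \texorpdfstring{$\ell$}{l}-bimonoids and \texorpdfstring{$\ell$}{l}-pregroups}

\begin{definition}[Complemented $\ell$-bimonoids]
An \emph{$\ell$-bimonoid} $\langle A, \vee, \wedge, \cdot, 1, +, 0 \rangle$ is a lattice with two monoidal structures such that multiplication distributes over binary joins, addition distributes over binary meets, and
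\begin{align*}
  x (y + z) \leq x y + z \qquad \text{and} \qquad (x + y) z \leq x + y z.
\end{align*}
It is \emph{complemented} if for each $x$ there are elements $x^{\ell}$ and $x^{r}$ with
\begin{align*}
  x^{\ell} x & \leq 0, & 1 & \leq x + x^{\ell}, & x x^{r} & \leq 0, & 1 & \leq x^{r} + x.
\end{align*}
\end{definition}

We recall from~\cite[Section~2]{GP} that complements are unique and that complemented $\ell$-bimonoids, with complementation added to the signature, are term equivalent to \emph{involutive residuated lattices}. The divisions are $x \bs y = x^{r} + y$ and $y / x = y + x^{\ell}$. The maps $x \mapsto x^{\ell}$ and $x \mapsto x^{r}$ are mutually inverse and order reversing, and they satisfy the De Morgan laws, such as $(x y)^{r} = y^{r} + x^{r}$. A \emph{positive subreduct} of an involutive residuated lattice is an $\ell$-bimonoid which embeds into it.

\begin{fact} \label{fact: involutive}
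An involutive residuated lattice satisfies \RM\ if and only if it satisfies \LD.
\end{fact}

\begin{proof}
The map $x \mapsto x^{r}$ is a bijection, and
\begin{align*}
  ((y \wedge z) x)^{r} & = x \bs (y^{r} \vee z^{r}), & (y x \wedge z x)^{r} & = (x \bs y^{r}) \vee (x \bs z^{r}). \qedhere
\end{align*}
\end{proof}

A \emph{pomonoid} is a monoid with a partial order for which multiplication is monotone in each argument. Embeddings of pomonoids are required to be order embeddings.

\begin{definition}[Pregroups and $\ell$-pregroups]
In a pomonoid, $y$ is a \emph{left complement} of $x$ if $y x \leq 1 \leq x y$, and a \emph{right complement} of $x$ if $x y \leq 1 \leq y x$. A \emph{pregroup} is a pomonoid equipped with operations which assign to each $x$ a left complement $x^{\ell}$ and a right complement $x^{r}$. An \emph{$\ell$-pregroup} is a pregroup whose order is a lattice order, expanded by the lattice operations.
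\end{definition}

Complements in a pomonoid are again unique, so every embedding of pomonoids preserves those that exist. For $n \in \Z$ we write $x^{(n)}$ for the result of applying $^{r}$ to $x$ exactly $n$ times if $n \geq 0$, and of applying $^{\ell}$ exactly $-n$ times if $n < 0$. In a pregroup, the map $x \mapsto x^{(n)}$ is an automorphism for even $n$. For odd $n$ it is a bijection which reverses both the order and the multiplication. Moreover, $x^{(n)} x^{(n+1)} \leq 1$ for all $n$.

\begin{fact} \label{fact: pregroup}
Each $\ell$-pregroup is a residuated lattice with $x \bs y = x^{r} y$ and $y / x = y x^{\ell}$, and it satisfies \LM, \RM, and \LD.
\end{fact}

\begin{proof}
The defining inequalities yield
\begin{align*}
  y \leq x^{r} z \iff x y \leq z \iff x \leq z y^{\ell} \qquad \text{and} \qquad x^{\ell} z \leq y \iff z \leq x y \iff z y^{r} \leq x.
\end{align*}
Multiplication by a fixed element on either side thus has both adjoints, so it preserves all existing joins and meets. The equation \LD\ is the instance $x^{r} (y \vee z) = x^{r} y \vee x^{r} z$.
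\end{proof}

It follows that $\ell$-pregroups are precisely the complemented $\ell$-bimonoids with $x + y = x y$ and $0 = 1$.

\subsection{Maps on chains}

\begin{definition}[Distributive $\ell$-monoids]
An \emph{$\ell$-monoid} $\langle A, \vee, \wedge, \cdot, 1 \rangle$ is a lattice with a monoidal operation which distributes over binary joins and binary meets on both sides. It is \emph{distributive} if its lattice reduct is.
\end{definition}

We identify $\ell$-monoids with the $\ell$-bimonoids where $x + y = x y$ and $0 = 1$. For each chain $\Omega$, the monotone maps $\Omega \to \Omega$ form a distributive $\ell$-monoid $\End(\Omega)$ under composition and the pointwise order. Anderson \& Edwards~\cite{AE} proved that these examples are universal.

\begin{theorem}[Representation of distributive $\ell$-monoids \cite{AE}] \label{thm: ae}
Each distributive $\ell$-monoid embeds into $\End(\Omega)$ for some chain $\Omega$.
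\end{theorem}

The right and left complements of $f \in \End(\Omega)$, if they exist, are its adjoints
\begin{align*}
  f^{r}(q) & = \max \{ p \mid f(p) \leq q \}, & f^{\ell}(q) & = \min \{ p \mid q \leq f(p) \}.
\end{align*}
The maps $f$ such that $f^{(n)}$ exists for every $n \in \Z$ form a subalgebra $\F(\Omega)$ of $\End(\Omega)$, which is a distributive $\ell$-pregroup. The algebra $\F(\Z)$ consists of the monotone finite-to-one maps, and $f^{rr}(p) = f(p+1) - 1$ for each such map $f$ (see~\cite[Section~2]{GG2}).

\section{Distributivity}
\label{sec: distributivity}

This section contains the main result: the equations \LM, \RM, and \LD\ together imply left prelinearity. After proving it, we apply it to involutive residuated lattices and to the equational theory of $\ell$-pregroups, and we show by examples that it cannot be strengthened in certain natural ways.

\subsection{Splitting the unit}

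Throughout this subsection, $\alg{A}$ is a residuated lattice which satisfies \LM, \RM, and \LD.

\begin{definition}[Splitting pairs]
The \emph{splitting pair} of $\pair{x}{y} \in A^{2}$ is the pair $\pair{f}{g}$ given by
\begin{align*}
  f & \assign 1 \wedge ((x \vee y) \bs x), & g & \assign 1 \wedge ((x \vee y) \bs y).
\end{align*}
\end{definition}

Since $(x \vee y) \bs x = (x \bs x) \wedge (y \bs x)$ and $1 \leq x \bs x$, we have $f = 1 \wedge (y \bs x)$, and likewise $g = 1 \wedge (x \bs y)$. Left prelinearity therefore says that $f \vee g = 1$ for each splitting pair.

\begin{lemma}[Splitting pairs yield local units] \label{lemma: local units}
Let $\pair{f}{g}$ be the splitting pair of $\pair{x}{y}$, and let $z \assign x \vee y$ and $h \assign f \vee g$. Then
\begin{align*}
  z \cdot h = z \qquad \text{and} \qquad h \cdot (z \bs z) = z \bs z.
\end{align*}
\end{lemma}

\begin{proof}
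Let $k \assign z \bs z$. By \LD\ we have $k = (z \bs x) \vee (z \bs y)$.

By \LM\ we have $z f = z \wedge z (z \bs x)$, which equals $z (z \bs x)$ because $z (z \bs x) \leq x \leq z$. In the same way $z g = z (z \bs y)$. Hence
\begin{align*}
  z h = z f \vee z g = z (z \bs x) \vee z (z \bs y) = z k = z.
\end{align*}
By \RM\ we have $f k = k \wedge (z \bs x) k$, which equals $(z \bs x) k$ because $(z \bs x) k \leq k k = k$. In the same way $g k = (z \bs y) k$. Hence
\begin{align*}
  h k & = f k \vee g k = (z \bs x) k \vee (z \bs y) k = k k = k. \qedhere
\end{align*}
\end{proof}

If $z \bs z = 1$, as in $\ell$-groups and MV-algebras, the lemma already gives $h = 1$. In general neither $z$ nor $z \bs z$ can be cancelled, and the following observation takes the place of cancellation.

\begin{lemma}[Splitting pairs are their own splitting pairs] \label{lemma: fixed point}
If $\pair{f}{g}$ is the splitting pair of $\pair{x}{y}$, then it is also the splitting pair of $\pair{f}{g}$.
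\end{lemma}

\begin{proof}
Let $z \assign x \vee y$ and $h \assign f \vee g$. By symmetry it suffices to show that $1 \wedge (h \bs f) = f$. Since $h \leq 1$, we have $h f \leq f$, and so $f \leq 1 \wedge (h \bs f)$. For the converse, the first equality of Lemma~\ref{lemma: local units} gives
\begin{align*}
  z (h \bs f) = z h (h \bs f) \leq z f \leq z (z \bs x) \leq x.
\end{align*}
Thus $h \bs f \leq z \bs x$, and $1 \wedge (h \bs f) \leq 1 \wedge (z \bs x) = f$.
\end{proof}

\begin{theorem}[Three distributive laws imply prelinearity] \label{thm: main}
Each residuated lattice which satisfies \LM, \RM, and \LD\ is left prelinear, and therefore distributive.
\end{theorem}

\begin{proof}
Let $\pair{f}{g}$ be the splitting pair of $\pair{x}{y}$ and let $h \assign f \vee g$. We apply Lemma~\ref{lemma: local units} to $\pair{f}{g}$ in place of $\pair{x}{y}$. The join of this pair is $h$, and by Lemma~\ref{lemma: fixed point} the join of its splitting pair is also $h$. The second equality of Lemma~\ref{lemma: local units} thus reads $h (h \bs h) = h \bs h$. Consequently
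\begin{align*}
  1 \leq h \bs h = h (h \bs h) \leq h \leq 1.
\end{align*}
This proves left prelinearity. Distributivity follows by Fact~\ref{fact: prelinear}.
\end{proof}

\begin{theorem}[Distributivity of $\ell$-pregroups] \label{thm: pregroups}
Each $\ell$-pregroup is distributive and satisfies $(1 \wedge y^{r} x) \vee (1 \wedge x^{r} y) \equals 1$.
\end{theorem}

\begin{proof}
By Fact~\ref{fact: pregroup}, Theorem~\ref{thm: main} applies to each $\ell$-pregroup.
\end{proof}

\subsection{Applications}

For involutive residuated lattices, Theorem~\ref{thm: main} becomes a characterization of those algebras whose multiplication and lattice operations can be represented by maps on a chain.

\begin{theorem}[Prelinear involutive residuated lattices] \label{thm: involutive}
The following are equivalent for each involutive residuated lattice $\alg{A}$:
\begin{enumerate}[(i)]
\item multiplication distributes over binary meets on both sides,
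\item addition distributes over binary joins on both sides,
\item $\alg{A}$ is left prelinear,
\item $\alg{A}$ is right prelinear,
\item $\langle A, \vee, \wedge, \cdot, 1 \rangle$ embeds into $\End(\Omega)$ for some chain $\Omega$.
\end{enumerate}
Each of these conditions implies that $\alg{A}$ is distributive.
\end{theorem}

\begin{proof}
The De Morgan laws show that (i) and (ii) are equivalent. If (i) holds, then so does \LD\ by Fact~\ref{fact: involutive}, and Theorem~\ref{thm: main} yields (iii) as well as distributivity. Conversely, (iii) implies \LM\ and \LD\ by Fact~\ref{fact: prelinear}, hence also \RM\ by Fact~\ref{fact: involutive}. Reversing both monoidal operations preserves (i) and exchanges (iii) with (iv), so (iv) is equivalent to (i) too. Finally, (i) makes $\langle A, \vee, \wedge, \cdot, 1 \rangle$ a distributive $\ell$-monoid and thus implies (v) by Theorem~\ref{thm: ae}, while (v) implies (i) because $\End(\Omega)$ is an $\ell$-monoid.
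\end{proof}

Hart, Rafter \& Tsinakis~\cite{HRT} proved that a commutative residuated lattice is semilinear if and only if it satisfies $1 \leq (x \bs y) \vee (y \bs x)$ and $1 \wedge (x \vee y) \equals (1 \wedge x) \vee (1 \wedge y)$. Both conditions follow from left prelinearity by Fact~\ref{fact: prelinear}. Theorems~\ref{thm: main} and~\ref{thm: involutive} therefore give the following axiomatizations.

\begin{corollary}[Semilinearity in the commutative case]
A commutative residuated lattice is semilinear if and only if it satisfies \LM\ and \LD. A commutative involutive residuated lattice is semilinear if and only if it satisfies \LM.
\end{corollary}

We return to $\ell$-pregroups. Each statement in the next corollary is a known theorem if one writes ``distributive $\ell$-pregroup'' for ``$\ell$-pregroup''. In that form, (i) and (ii) are due to Galatos \& Gallardo~\cite{GG1}, with (i) refining the representation of~\cite{GH}, and (iii) is due to Galatos \& Santschi~\cite{GS}. Theorem~\ref{thm: pregroups} removes the adjective.

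\begin{corollary}[Structure of the variety of $\ell$-pregroups] \label{cor: structure}
The following hold:
\begin{enumerate}[(i)]
\item each $\ell$-pregroup embeds into $\F(\Omega)$, where $\Omega$ is the lexicographic product of some chain with $\Z$,
\item the variety of $\ell$-pregroups is generated by $\F(\Z)$ and has a decidable equational theory,
\item each proper subvariety of the variety of $\ell$-pregroups satisfies $x^{(2n)} \equals x$ for some $n \geq 1$.
\end{enumerate}
\end{corollary}

Given (ii), the exact complexity of the equational theory is not hard to determine. The upper bound below is a variant of the method of finite diagrams used in~\cite{GG1}, with the diagrams described by difference constraints.

\begin{theorem}[Complexity of the equational theory]
The equational theory of $\ell$-pregroups is coNP-complete.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm: pregroups}, and since $\Z$ has a two-element sublattice, a lattice inequality holds in all $\ell$-pregroups if and only if it holds in the two-element lattice. Given a propositional formula $\varphi$ in conjunctive normal form, let $\varphi^{+}$ be the lattice term obtained by replacing each $\neg x_{i}$ by a new variable $y_{i}$. Then $\varphi$ is unsatisfiable if and only if $\varphi^{+} \leq \bigvee_{i} (x_{i} \wedge y_{i})$ holds in the two-element lattice. This proves coNP-hardness.

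By Corollary~\ref{cor: structure}(ii), it remains to show that the failure of an equation $s \equals t$ in $\F(\Z)$ is an NP property. Using the De Morgan laws, we may assume that $s$ and $t$ are built by $\vee$, $\wedge$, $\cdot$ from $1$ and from \emph{literals} $x^{(n)}$, where $x$ is a variable and $|n|$ is at most the length of the original equation. For $f \in \F(\Z)$ and $k \in \Z$ we have
\begin{align*}
  f^{(2k)}(p) & = f(p + k) - k, & f^{(2k+1)}(p) = q & \iff f(q + k) - k \leq p < f(q + k + 1) - k.
\end{align*}
Treating literals as atomic, assign to each occurrence $w$ of a subterm of $s$ or $t$ two integer unknowns $i_{w}$ and $o_{w}$, standing for its input and output. Require that $i_{s} = i_{t}$ and $o_{s} \neq o_{t}$, and moreover:
\begin{itemize}
\item if $w = 1$, that $o_{w} = i_{w}$,
\item if $w = u v$, that $i_{v} = i_{w}$, $i_{u} = o_{v}$, and $o_{w} = o_{u}$,
\item if $w = u \vee v$ (if $w = u \wedge v$), that $i_{u} = i_{v} = i_{w}$ and $o_{w}$ is the maximum (minimum) of $o_{u}$ and $o_{v}$,
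\item if $w = x^{(2k)}$, that $o_{w} = x[i_{w} + k] - k$,
\item if $w = x^{(2k+1)}$, that $x[o_{w} + k] - k \leq i_{w} < x[o_{w} + k + 1] - k$.
\end{itemize}
Here each symbol $x[e]$ is a further unknown. For any two such unknowns $x[e]$ and $x[e']$ with the same variable $x$, we also require that $e \leq e'$ implies $x[e] \leq x[e']$.

A failure of $s \equals t$ in $\F(\Z)$ yields a solution to this system. Conversely, a solution determines for each variable $x$ a finite monotone partial map $e \mapsto x[e]$. This map extends to an element of $\F(\Z)$: fill each gap in its domain with the value at the left end of the gap, and continue with slope $1$ beyond the two extremes. Under the resulting valuation each $w$ sends $i_{w}$ to $o_{w}$, by induction on $w$, so $s \equals t$ fails.

The system is a Boolean combination of polynomial size of constraints $u - v \leq c$ with $c \in \Z$. Over $\Z$ the negation of such a constraint has the same form. Solvability can thus be certified by guessing the truth value of each constraint, evaluating the Boolean combination, and checking that the weighted graph of the guessed constraints has no negative cycle.
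\end{proof}

\subsection{Examples}
\label{subsec: examples}

We first check that Theorem~\ref{thm: main} has no redundant hypothesis. Recall that a monoid on a finite lattice is residuated provided that multiplication distributes over binary joins and the bottom element is absorbing.

\begin{fact} \label{fact: independence}
For any two of the equations \LM, \RM, \LD\ there is a finite non-distributive residuated lattice which satisfies both.
\end{fact}

\begin{proof}
For \LM\ and \RM, take a finite non-distributive lattice $L$ with bottom $\bot$, add a new top element $1$ as the unit, and let $x y \assign \bot$ for all $x, y \in L$. Multiplication by $x \in L$ sends $L$ to $\bot$ and $1$ to $x$, so it preserves binary joins and meets.

For the other two cases, consider the chain $\bot < p < 1 < q$ with unit $1$ and absorbing element $\bot$. Putting $c d \assign c$ for $c, d \in \{ p, q \}$ gives a residuated chain $\alg{C}$, and putting $c d \assign d$ for $c, d \in \{ p, q \}$ gives a residuated chain $\alg{C}'$. Let $\alg{2}$ be the chain $0 < 1$ with meet as multiplication. The products $\alg{C} \times \alg{2}$ and $\alg{C}' \times \alg{2}$ satisfy all three equations. Let $A$ be $\alg{C} \times \alg{2}$ without $\pair{1}{0}$, and let $B$ be $\alg{C}' \times \alg{2}$ without $\pair{1}{0}$ and $\pair{\bot}{1}$. Both sets contain the bottom and the unit and are closed under joins and products, so they carry residuated lattices $\alg{A}$ and $\alg{B}$. Meets in $\alg{A}$ and $\alg{B}$ are computed as in the product, except that the value $\pair{1}{0}$ is replaced by $\pair{p}{0}$. Neither algebra is distributive, since
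\begin{align*}
  \pair{1}{1} \leq \pair{p}{1} \vee \pair{q}{0} \qquad \text{but} \qquad (\pair{1}{1} \wedge \pair{p}{1}) \vee (\pair{1}{1} \wedge \pair{q}{0}) = \pair{p}{1}.
\end{align*}
The three equations hold trivially if $x$ is the unit, so let $x = \pair{c}{i}$ with $c \neq 1$.

In $\alg{C}$ we have $c p = c 1 = c q$. The first equality gives $x \pair{p}{0} = x \pair{1}{0}$, so $\alg{A}$ inherits \LM\ from the product. The second shows that $c \bs d \neq 1$ for all $d$. Hence $x \bs y$ has the same value in $\alg{A}$ as in the product, and $\alg{A}$ inherits \LD.

In $\alg{C}'$ we have $p c = 1 c$, so $\pair{p}{0} x = \pair{1}{0} x$ and $\alg{B}$ inherits \RM. Any two incomparable elements of $\alg{B}$ are $\pair{q}{0}$ and some $y \geq \pair{p}{1}$. Since $x \pair{q}{0} \leq \pair{q}{0}$ and $x \pair{p}{1} \leq \pair{p}{1}$, the join of $x \bs \pair{q}{0}$ and $x \bs y$ is the top element $\pair{q}{1}$. Thus $\alg{B}$ satisfies \LD.
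\end{proof}

The usual proof of distributivity for $\ell$-groups gives more, namely that $a \wedge \bigvee_{i} x_{i} = \bigvee_{i} (a \wedge x_{i})$ whenever $\bigvee_{i} x_{i}$ exists. Our proof does not, because it uses the join $h$ of the pieces as an element of the algebra. This limitation is unavoidable.

\begin{fact}
There is an $\ell$-pregroup in which binary meets do not distribute over all existing joins.
\end{fact}

\begin{proof}
Let $\Omega$ be the lexicographic product of the chain $-1 < 0 < 1$ with $\Z$. For $s \leq t$ in $\Omega$, let $\delta_{s,t}$ and $\gamma_{s,t}$ send the interval $[s, t]$ to $s$ and to $t$, respectively, and fix all other points. Then $\delta_{s,t}^{r} = \gamma_{s,t}$ and $\gamma_{s,t}^{r} = \delta_{s-1,t-1}$, so these maps belong to $\F(\Omega)$. Write $\delta$ and $\gamma$ for these maps when $s = \pair{-1}{0}$ and $t = \pair{1}{0}$. Let $\tau$ be the automorphism of $\Omega$ which adds $1$ on the middle copy of $\Z$ and fixes the other two copies. The elements of $\F(\Omega)$ which commute with $\tau$ form a subalgebra $\alg{G}$. It contains $\gamma$ and $\delta$, as $\gamma \tau = \gamma = \tau \gamma$ and $\delta \tau = \delta = \tau \delta$.

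Let $\alg{L}$ consist of those $u \in \alg{G}^{\omega + 1}$ for which there is $k \geq 0$ such that
\begin{align*}
  u(n) \tau^{-k} \leq u(\omega) \leq u(n) \tau^{k} \quad \text{for all but finitely many } n < \omega.
\end{align*}
This is a subalgebra, because $\tau \geq 1$ is central and invertible in $\alg{G}$. For $i < \omega$ let $x_{i} \in \alg{L}$ take the value $\gamma$ at $i$ and the value $\delta$ elsewhere. If $u \in \alg{L}$ is an upper bound of all $x_{i}$, then $u(n) \geq \gamma$ for all $n < \omega$, and so $u(\omega) \geq \gamma \tau^{-k} = \gamma$. Thus $\bigvee_{i} x_{i}$ exists and is constantly $\gamma$, whence $1 \wedge \bigvee_{i} x_{i} = 1$. On the other hand, $\delta \leq \tau^{-1} < 1$. Each $1 \wedge x_{i}$ therefore lies below the element of $\alg{L}$ with value $\tau^{-1}$ at $\omega$ and $1$ elsewhere, which is strictly below $1$.
\end{proof}

\section{Positive subreducts of \texorpdfstring{$\ell$}{l}-pregroups}
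\label{sec: positive}

Theorem~\ref{thm: pregroups} shows that an $\ell$-monoid must be distributive in order to embed into an $\ell$-pregroup. We now prove that there is no other obstruction. Complements will be added one layer at a time, using the familiar adjunction between direct and inverse images.

\begin{lemma}[Adding one layer of complements] \label{lemma: one layer}
Each distributive $\ell$-monoid $\alg{A}$ embeds into a distributive $\ell$-monoid where every element of $\alg{A}$ has a right complement, and into one where every element of $\alg{A}$ has a left complement.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm: ae} we may assume that $\alg{A} = \End(\Omega)$ for a chain $\Omega$. The downsets of $\Omega$, including the empty one, form a chain $D$ under inclusion. For $f \in \End(\Omega)$ define $\widehat{f}, f^{*} \in \End(D)$ by
\begin{align*}
  \widehat{f}(X) & \assign {\downarrow} f[X], & f^{*}(X) & \assign f^{-1}[X].
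\end{align*}
The map $f \mapsto \widehat{f}$ preserves composition and the identity, and it is injective because $\widehat{f}({\downarrow} p) = {\downarrow} f(p)$. It preserves binary joins, since in a chain $q \leq f(p) \vee g(p)$ if and only if $q \leq f(p)$ or $q \leq g(p)$. It also preserves binary meets: if $q \leq f(p)$ and $q \leq g(p')$ with $p, p' \in X$, then $q \leq (f \wedge g)(p'')$ for $p'' \assign \max \{ p, p' \} \in X$, and the other inclusion is trivial. Finally,
\begin{align*}
  \widehat{f}(f^{*}(X)) \subseteq X \subseteq f^{*}(\widehat{f}(X))
\end{align*}
for each $X \in D$, so $f^{*}$ is a right complement of $\widehat{f}$.

For left complements, use the chain of upsets of $\Omega$ under reverse inclusion, with $\widehat{f}(X) \assign {\uparrow} f[X]$. By order duality this is again an embedding, and the displayed inclusions now say that $f^{*} \widehat{f} \leq 1 \leq \widehat{f} f^{*}$.
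\end{proof}

\begin{theorem}[Positive subreducts of $\ell$-pregroups] \label{thm: subreducts}
The following are equivalent for each $\ell$-monoid $\alg{A}$:
\begin{enumerate}[(i)]
\item $\alg{A}$ embeds into an $\ell$-pregroup,
\item $\alg{A}$ embeds into an involutive residuated lattice where multiplication distributes over meets,
\item $\alg{A}$ is distributive.
\end{enumerate}
\end{theorem}

\begin{proof}
Fact~\ref{fact: pregroup} shows that (i) implies (ii), and Theorem~\ref{thm: involutive} that (ii) implies (iii). Suppose that $\alg{A}$ is distributive. Lemma~\ref{lemma: one layer} provides an increasing sequence of distributive $\ell$-monoids $\alg{A} = \alg{A}_{0} \leq \alg{A}_{1} \leq \dots$ such that each element of $\alg{A}_{n}$ has a right complement in $\alg{A}_{n+1}$ if $n$ is even, and a left complement in $\alg{A}_{n+1}$ if $n$ is odd. Embeddings preserve complements, so in the union of this sequence every element has both complements. The union is therefore an $\ell$-pregroup containing $\alg{A}$.
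\end{proof}

\begin{corollary}[Conservativity of complementation]
A universal sentence in the signature $\{ \vee, \wedge, \cdot, 1 \}$ holds in all $\ell$-pregroups if and only if it holds in all distributive $\ell$-monoids.
\end{corollary}

It is instructive to compare this with the complemented Dedekind--MacNeille completion of~\cite{GP}, which embeds each commutative $\ell$-bimonoid into a commutative involutive residuated lattice. When that completion is applied to the multiplicative reduct of the three-element MV-chain, with $x + y \assign x y$, it separates addition from multiplication~\cite[Section~3.3]{GP}. Every commutative complemented extension must do so, since this monoid is not cancellative. Theorem~\ref{thm: subreducts} shows that the two operations can be kept equal at the price of commutativity. For the first algebra in the proof of Fact~\ref{fact: independence}, again with $x + y \assign x y$, even this is impossible. It has a complemented extension by~\cite{GP}, but in no such extension does multiplication distribute over meets.

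\section{Lattice-free subreducts of \texorpdfstring{$\ell$}{l}-pregroups}
\label{sec: lattice-free}

We now forget the lattice operations and ask which pomonoids, and in particular which pregroups, embed into an $\ell$-pregroup. Distributivity yields the analogue of a theorem of Conrad~\cite{Conrad} for partially ordered groups. Call a preorder $\preccurlyeq$ on a monoid \emph{left invariant} if $x \preccurlyeq y$ implies $u x \preccurlyeq u y$.

\begin{proposition}[Lattice-free subreducts of $\ell$-pregroups]
A pomonoid (a pregroup) embeds into an $\ell$-pregroup if and only if its order is an intersection of left invariant total preorders.
\end{proposition}

\begin{proof}
Embeddings of pomonoids preserve complements, so it suffices to consider a pomonoid $\alg{P}$. By Theorems~\ref{thm: ae} and~\ref{thm: subreducts}, $\alg{P}$ embeds into an $\ell$-pregroup if and only if it embeds into $\End(\Omega)$ for some chain $\Omega$. In that case its order is the intersection of the left invariant total preorders given by $x(p) \leq y(p)$ for $p \in \Omega$.

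Conversely, suppose that the order is the intersection of a family of such preorders. Let $\Omega$ be an ordinal sum of the corresponding quotient chains, and let $a \in \alg{P}$ act on each summand by $[u] \mapsto [a u]$. This defines a monoid homomorphism $\alg{P} \to \End(\Omega)$. It is monotone because $a \leq b$ implies $a u \leq b u$. Evaluating at the class of $1$ in each summand shows that it reflects the order.
\end{proof}

Free groups satisfy this condition, and one might expect free pregroups to satisfy it as well. To see that they do not, we need Lambek's description of the inequalities valid in all pregroups. A \emph{word} is a product of literals $x^{(n)}$, where $x$ is a variable. The following is an immediate consequence of his switching lemma~\cite{Lambek} (see also~\cite{Buszkowski}).

\begin{theorem}[Validity in pregroups \cite{Lambek}] \label{thm: lambek}
Let $w$ be a word. Then $w \leq 1$ holds in all pregroups if and only if $w$ can be reduced to the empty word by successively deleting factors of the form $x^{(n)} x^{(n+1)}$.
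\end{theorem}

Given such a reduction, call two occurrences of literals in $w$ \emph{linked} if they are deleted together. Each occurrence is linked to exactly one other, and each link has the form $x^{(n)}$ at its left end and $x^{(n+1)}$ at its right end. Moreover, the occurrences lying strictly between the two ends of a link are linked among themselves. In particular, links do not cross.

For the rest of the section we abbreviate $u^{(n)}$ by $u_{n}$, for any term $u$. Thus $u_{n} u_{n+1} \leq 1$, and $(u v)_{n}$ equals $u_{n} v_{n}$ for even $n$ and $v_{n} u_{n}$ for odd $n$. Define
\begin{align*}
  w(a, b, d) \assign b_{3} \, d_{4} \, a_{5} \, a_{4} \, a_{1} \, a_{2} \, a_{5} \, a_{6} \, a_{3} \, d_{2} \, b_{3} \, b_{4}.
\end{align*}

\begin{lemma}[An inequality valid in $\ell$-pregroups] \label{lemma: valid}
If $d \leq a$ and $d \leq b$ in an $\ell$-pregroup, then $w(a, b, d) \leq 1$.
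\end{lemma}

\begin{proof}
Let $m \assign d_{4} a_{5} a_{4} a_{1} a_{2} a_{5} a_{6} a_{3} d_{2} b_{3}$, so that $w(a, b, d) = b_{3} m b_{4}$. For even $n$ we have $d_{n} \leq a_{n}$ and $d_{n} \leq b_{n}$. Hence each parenthesized factor below is at most $1$:
\begin{align*}
  m b_{4} & = (d_{4} a_{5}) \, a_{4} a_{1} \, (a_{2} (a_{5} a_{6}) a_{3}) \, d_{2} \, (b_{3} b_{4}) \leq a_{4} (a_{1} d_{2}) \leq a_{4}, \\
  m a_{4} & = d_{4} a_{5} \, (a_{4} (a_{1} a_{2}) a_{5}) \, a_{6} a_{3} \, (d_{2} b_{3}) \, a_{4} \leq d_{4} (a_{5} a_{6}) (a_{3} a_{4}) \leq d_{4} \leq b_{4}.
\end{align*}
Thus $m^{2} b_{4} \leq b_{4}$. In every $\ell$-monoid we have
\begin{align*}
  m \leq (1 \vee m) \wedge (1 \vee m) m = (1 \vee m)(1 \wedge m) = (1 \wedge m) \vee m (1 \wedge m) \leq 1 \vee m^{2}.
\end{align*}
It follows that $m b_{4} \leq b_{4} \vee m^{2} b_{4} = b_{4}$, and so $b_{3} m b_{4} \leq b_{3} b_{4} \leq 1$.
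\end{proof}

The hypotheses $d \leq a$ and $d \leq b$ can be eliminated by substituting suitable words for $a$, $b$, and $d$. The idea of simulating an order on the generators by such a substitution is taken from B\'{e}chet \& Foret~\cite{BF}. Let $x$, $y$, $z$ be distinct variables, and let
\begin{align*}
  X & \assign x x^{r}, & Y & \assign y y^{r}, & W & \assign w(X z, Y z, X Y z).
\end{align*}

\begin{theorem}[Lattice operations are not conservative over pregroups] \label{thm: not conservative}
The inequality $W \leq 1$ holds in every $\ell$-pregroup but not in every pregroup.
\end{theorem}

\begin{proof}
Since $X \leq 1$ and $Y \leq 1$, the first claim follows from Lemma~\ref{lemma: valid}. For the second, write $W$ as a product of twelve blocks, each containing exactly one literal in the variable $z$:
\begin{align*}
  \underbrace{z_{3} Y_{3}}_{1} \, \underbrace{X_{4} Y_{4} z_{4}}_{2} \, \underbrace{z_{5} X_{5}}_{3} \, \underbrace{X_{4} z_{4}}_{4} \, \underbrace{z_{1} X_{1}}_{5} \, \underbrace{X_{2} z_{2}}_{6} \, \underbrace{z_{5} X_{5}}_{7} \, \underbrace{X_{6} z_{6}}_{8} \, \underbrace{z_{3} X_{3}}_{9} \, \underbrace{X_{2} Y_{2} z_{2}}_{10} \, \underbrace{z_{3} Y_{3}}_{11} \, \underbrace{Y_{4} z_{4}}_{12}.
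\end{align*}
Here $X_{n} = x_{n} x_{n+1}$ for even $n$ and $X_{n} = x_{n+1} x_{n}$ for odd $n$, and likewise for $Y_{n}$. Suppose that this word reduces to the empty word as in Theorem~\ref{thm: lambek}. The literal $z_{4}$ of block~4 is then linked to a $z_{3}$ on its left or to a $z_{5}$ on its right, that is, to block~1 or to block~7.

Suppose that it is linked to block~1. The word strictly between the two ends of this link is
\begin{align*}
  Y_{3} X_{4} Y_{4} z_{4} z_{5} X_{5} X_{4} = y_{4} \, y_{3} \, x_{4} \, x_{5} \, y_{4} \, y_{5} \, z_{4} \, z_{5} \, x_{6} \, x_{5} \, x_{4} \, x_{5}.
\end{align*}
Within this word, $y_{3}$ can only be linked to the second $y_{4}$, and $x_{6}$ can only be linked to the first $x_{5}$. These two links cross, which is impossible.

Suppose that it is linked to block~7. The literal $z_{2}$ of block~6 lies between the ends of this link, so it is not linked to the literal $z_{3}$ of block~9. No other $z_{2}$ occurs to the left of block~9, and the only $z_{4}$ to its right is in block~12. The literal $z_{3}$ of block~9 is therefore linked to block~12. The word strictly between the two ends of this link is
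\begin{align*}
  X_{3} X_{2} Y_{2} z_{2} z_{3} Y_{3} Y_{4} = x_{4} \, x_{3} \, x_{2} \, x_{3} \, y_{2} \, y_{3} \, z_{2} \, z_{3} \, y_{4} \, y_{3} \, y_{4} \, y_{5}.
\end{align*}
Its first literal $x_{4}$ must be linked to an $x_{5}$ within it, but there is none. Both cases are contradictory, so $W \leq 1$ fails in some pregroup.
\end{proof}

\begin{corollary}[Free pregroups are not subreducts of $\ell$-pregroups]
No free pregroup on three or more generators embeds into an $\ell$-pregroup.
\end{corollary}

Thus $\F(\Z)$ satisfies only those equations which hold in all $\ell$-pregroups, by Corollary~\ref{cor: structure}, and yet it satisfies inequalities between words which fail in some pregroups. In logical terms, Lambek's calculus is incomplete with respect to $\F(\Z)$, and adding the lattice connectives with their usual axioms makes it complete.

\section{Open problems}
\label{sec: open problems}

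We close with three questions suggested by the above results. In an involutive residuated lattice \RM\ is equivalent to \LD, but our proof of distributivity also uses \LM. The algebra which shows in Fact~\ref{fact: independence} that \LM\ is needed is not involutive, as its lattice is not self-dual.

\begin{problem}
Is an involutive residuated lattice distributive if multiplication distributes over meets on one side?
\end{problem}

The variety characterized in Theorem~\ref{thm: involutive} contains both Boolean algebras and $\ell$-pregroups. Theorem~\ref{thm: subreducts} only describes those of its positive subreducts where the two monoidal structures coincide.

\begin{problem}
Axiomatize the positive subreducts of left prelinear involutive residuated lattices.
\end{problem}

By Theorem~\ref{thm: lambek} and context-free parsing, the validity of $w \leq 1$ in all pregroups can be decided in polynomial time. By Theorem~\ref{thm: not conservative}, the same algorithm does not decide validity in all $\ell$-pregroups.

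\begin{problem}
Are the inequalities between words which hold in all $\ell$-pregroups finitely axiomatizable without meets and joins? Can they be recognized in polynomial time?
\end{problem}

\end{document}
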